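\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\cF{\mathcal{F}}
\newcommand\cX{\mathcal{X}}
\newcommand\resolve{\textnormal{\textsc{Resolve}}}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{Mastermind in $3n$ guesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In black-peg Mastermind, a setter hides a word of length $n$ over $k$ colors, and each guess is answered with its number of correct positions. We prove that when $k=n$, the optimal strategy takes $(3+o(1))n$ guesses in the worst case. More generally, it takes $(1+o(1))(k+2n)$ guesses whenever $k\ge n^{1-o(1)}$.
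\end{abstract}

\maketitle

\section{Introduction.}

Martinsson and Su~\cite{MS} call Mastermind with many colors ``a bootstrapping paradox.'' An answer can carry a great deal of information, but only for a guesser who already knows much about the secret. We work out what it costs to get started.

In \emph{black-peg Mastermind}, a setter hides a word $\sigma\in[k]^n$. The guesser submits words $\gamma\in[k]^n$ one at a time, and after each is told the number of positions $i$ with $\gamma(i)=\sigma(i)$. Let $b(n,k)$ be the least number of guesses with which a deterministic strategy can be sure to submit~$\sigma$.

The central case is $k=n$, where counting answers shows that about $n$ guesses are necessary. Chv\'atal~\cite{Chv} proved in 1983 that $O(n\log n)$ suffice, and it took almost forty years to reach $O(n)$~\cite{Mar,MS}. Kutin, Smithline, and Vatter~\cite{KSV} recently solved Permutation Wordle exactly; there the secret is a permutation and the guesser is told \emph{which} positions are correct. They point out that, for Mastermind's feedback, even the leading constant is not known. We find the constant for $b(n,n)$.

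\begin{theorem}\label{thm:main}
If $n\to\infty$ and $k\ge n^{1-o(1)}$, then
\[
b(n,k)=(1+o(1))(k+2n).
\]
In particular, $b(n,n)=(3+o(1))n$.
\end{theorem}

Where do the two terms come from? The setter can answer zero nearly $k$ times, and afterwards an average answer is worth only $\frac12\log_2 n$ bits. We prove this in Section~\ref{sec:lower}. Our main work is to show that there is no third obstacle: the bootstrapping can be done within the time that the setter could have wasted anyway. Section~\ref{sec:overview} outlines the strategy. Section~\ref{sec:scan} proves the inequality that drives it, Section~\ref{sec:sieve} shows how one guess can do two tasks at once, and Section~\ref{sec:upper} assembles the pieces. We discuss earlier work in Section~\ref{sec:earlier}. Section~\ref{sec:open} lists open questions, including the case of permutation secrets, where we only confine the constant to the interval $[2,3]$.

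\section{The lower bound.}\label{sec:lower}

A \emph{cell} is a pair $(i,c)$ of a position and a color. It is a \emph{hit} if $\sigma(i)=c$.

\begin{proposition}\label{prop:lower}
If $k\ge n^{1-o(1)}$, then $b(n,k)\ge k+(2-o(1))n$.
\end{proposition}

\begin{proof}
Let $k'=\lfloor\min(k,n)/\log n\rfloor$. The setter answers zero to the first $k-k'$ guesses. Fix $k'$ untried colors in each position, and choose $\sigma$ uniformly among the resulting $(k')^n$ words. Suppose $T$ further guesses always determine it. Counting answers gives $T\ge n/2$.

Let $X$ be the indicator vector of the hits, and let $X_t$ be its conditional expectation after $t$ further answers. If $g_t$ is the indicator vector of the cells in the $t$th further guess, the answer is $\langle g_t,X\rangle=\langle g_t,X_t\rangle$. It differs from its conditional mean by $\langle g_t,X_t-X_{t-1}\rangle$. Martingale increments are orthogonal, so
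\[
\sum_t\E\langle g_t,X_t-X_{t-1}\rangle^2\le n\sum_t\E|X_t-X_{t-1}|^2\le n\,\E|X|^2=n^2 .
\]
An integer random variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$; see~\cite{CT}. The chain rule and Jensen's inequality give
\[
n\log k'\le\frac T2\log\Bigl(2\pi e\Bigl(\frac{n^2}T+\frac1{12}\Bigr)\Bigr)\le\frac T2\bigl(\log n+O(1)\bigr).
\]
Hence $T\ge(2-o(1))n$.
\end{proof}

\section{An outline of the strategy.}\label{sec:overview}

Fix $\eps<1/100$ with $1/\eps$ an integer, and put $\delta=\eps^2$. Choose an integer $Z$ large in terms of $\eps$, put $N=Z^2$ and $S=4N$, and choose $D$ large in terms of all these. Then let $n\to\infty$. Constants in $O(\cdot)$ are absolute, while those in $O_\eps(\cdot)$ may depend on our parameters. We omit roundings of large numbers to integers, and write $x^+=\max(x,0)$.

Our goal is a strategy with $(1+O(\eps))(k+2n)$ guesses. We may assume $\sqrt n\le k\le n/\eps$. Indeed, if $k>n/\eps$, then the $k$ constant words reduce the problem to $n$ colors, and $k+O(n)=(1+O(\eps))k$.

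\subsection{Weighing.}

We use Erd\H os's form of the Littlewood--Offord inequality~\cite{Erd}: the sum of a uniformly random subset of $s$ nonzero real numbers takes any given value with probability at most $s^{-1/2}$.

\begin{lemma}\label{lem:weigh}
For $B\ge2$ and any finite $\cF\subseteq\mathbb Z^B$, there are $O(\log|\cF|/\log B+\sqrt B\log B)$ sets of coordinates whose sums distinguish the members of $\cF$.
\end{lemma}

\begin{proof}
A random set fails to separate two vectors differing in at least $\sqrt B$ coordinates with probability at most $B^{-1/4}$. So $O(1+\log|\cF|/\log B)$ sets separate all such pairs. Any other difference, divided by the gcd of its entries, is one of $B^{O(\sqrt B)}$ nonzero vectors modulo~$2$. A further $O(\sqrt B\log B)$ random sets detect all of these.
\end{proof}

A \emph{layer} is a set of cells with at most one in each position. To count the hits in a layer with one guess, we need a color known to be wrong in every position, to serve as a blank. Using $\sqrt n$ constant words, find two colors $c,c'$ that each occur at most $2\sqrt n$ times. Words made of $c$ and $c'$ reveal subset sums of the vector $(\one[\sigma(i)=c]-\one[\sigma(i)=c'])_i$. Lemma~\ref{lem:weigh} finds this vector, and hence the blanks, in $o(n)$ guesses.

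Put $\Lambda=n^{1-10\eps}$. Since $\log\binom nj\le(j+\Lambda)\log(en/\Lambda)$, the lemma also finds all hits in a layer with $j$ hits using
\begin{equation}\label{eq:direct}
O(\eps(j+\Lambda))
\end{equation}
guesses. We call this \emph{solving the layer directly}. A layer is \emph{heavy} if $j>\Lambda$.

\subsection{The idea.}

We first describe the strategy informally. One mechanism, the \emph{sieve}, finds hits at a cost of two guesses each, provided they have been concentrated to about $Z$ per layer. It occupies only an $\eps$ fraction of the positions in a guess. The other positions carry a layer called a \emph{bag}, whose number of hits we learn as a by-product.

The bags do the concentrating. We go through a bag from top to bottom, handing each slice to a recursive call that finds its hits. We therefore always know how many hits remain. If none do, we discard the rest of the bag. Otherwise that number tells us how promising the next slice is.

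To record such evidence, we give each cell a \emph{height} in $[0,1]$. We also charge a fee $z(y)$ for storing a layer's worth of cells at height $y$, refunded when they enter a bag. The \emph{profit} of a bag is its net refund plus the total height gained by its hits. New cells will enter with fee $\frac12$, and each hit can climb by at most $1$, so the total profit is at most about $k/2+n$. It therefore suffices to make a profit of $\frac12$ on every bag. The fees depend on how many cells are waiting at each height, which is up to the setter, so we must be ready for any nondecreasing~$z$.

\section{Scanning a bag.}\label{sec:scan}

This section concerns a one-bag game, and makes no reference to Mastermind.

\begin{definition}
A \emph{height} is a multiple of $1/N$ in $[0,1]$. A \emph{tariff} is a nondecreasing function $z\colon[0,1]\to[\frac12,\infty)$ that is constant on each interval $(\frac{l-1}N,\frac lN]$.

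A \emph{plan} has at most $S$ slices, numbered from the top. Slice $p$ has a \emph{width} $w_p>0$ and an \emph{entry height} $\tau_p$. An adversary places any number $R$ of hits in the slices. The \emph{rank} $r_p$ is the number of hits in slice $p$ or below. When $r_p>0$, the plan names an \emph{exit height} $\eta_p$, depending only on $r_1,\dots,r_p$. Its \emph{profit} is
\[
\Pi=\sum_pw_pz(\tau_p)-\sum_{p:\,r_p>0}w_pz(\eta_p)+\sum_{p:\,r_p>0}(r_p-r_{p+1})(\eta_p-\tau_p).
\]
We call these three sums the \emph{refund}, the \emph{fees}, and the \emph{gain}.
\end{definition}

\begin{theorem}\label{thm:scan}
Let $z$ be a tariff with $z(0)=\frac12$, let $H$ be a height, and let $0<d\le\min(H,1-H)$. Some plan of total width at most $H$ guarantees
\[
\Pi\ge\frac H2-\frac RN+d\,\Bigl(\dist\bigl(R,[z(H-d),z(H+d)]\bigr)-3\Bigr)^+ .
\]
\end{theorem}

The last term rewards us when the count $R$ is hard to predict. We use it in the following form.

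\begin{corollary}\label{cor:scan}
For every tariff $z\le Z$ there are a plan of total width at most $1-\eps$ and a \emph{forecast} $R_0$ such that
\[
\Pi\ge\tfrac12-O(\eps)+\eps^2|R-R_0|/\sqrt Z .
\]
\end{corollary}

\begin{proof}[Proof (assuming Theorem~\ref{thm:scan})]
Subtracting a nonnegative constant from $z$ cannot increase any profit, so assume $z(0)=\frac12$. Let $d=Z^{-1/2}$. By the pigeonhole principle, some height $H\in[1-2\eps,1-\eps]$ has $z(H+d)-z(H-d)=O(\sqrt Z/\eps)$. Take $R_0=z(H)$. The last term in Theorem~\ref{thm:scan} is nonnegative, so it is at least $2\eps^2$ times itself, and thus at least $2\eps^2|R-R_0|/\sqrt Z-O(\eps)$. Finally, $R/N\le(Z+|R-R_0|)/Z^2$.
\end{proof}

An example shows where the $\frac12$ comes from. Spread the bag over $[0,1]$, with entry height $s$ at the point $s$. Let the hits lie at $s_1<\dots<s_R$, and use the exit height $Y_r=\max\{y:z(y)\le r\}$ wherever the rank is $r$. The fees are at most $\sum_r(1-s_r)$ and the gain is $\sum_r(Y_r-s_r)$. The locations of the hits cancel, leaving
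\[
\Pi\ge\int_0^1z\,dy-\sum_{r\ge1}(1-Y_r)=\int_0^1\bigl(z+1-\lceil z\rceil\bigr)\,dy .
\]
This is the mean of a fractional part. To make it $\frac12$ for every tariff, we shift the thresholds $r$ by a random $u\in(0,1)$. The shift loses money where $z<1$, and most of the proof repairs that loss.

\subsection*{A continuous plan.}

For now we allow real heights and treat the bag as a continuum, with hits at distinct points. The rank at $s$ is the number of hits at or below~$s$.

Let $\mu$ be the image under $z$ of Lebesgue measure on $(0,H]$. For $\frac12\le t\le3$, let $y(t)$ be the largest height $y\le H$ with $z(y)\le t$, so that $y(t)=\mu([0,t])$. For $t>3$, let $y(t)$ be the largest height $y\le1$ with $z(y)\le t$. Given $u\in(0,1)$, put
\[
Y_r=y(r+u),\qquad F=y(u+\tfrac12).
\]
Two more parameters, $w\in[0,F]$ and $h\in[Y_1,y(2)]$, are chosen below.

The bag consists of a \emph{base} $(0,w]$ with entry height $0$, and an \emph{upper part} $(F,H]$ with entry height $s$ at the point $s$. In the upper part, the exit height at rank $r\ge2$ is $\eta_r(s)=Y_r$. The exit height at rank $1$ starts from $\eta_1(F)=h$ and obeys $\eta_1'=1-z(\eta_1)$ until it falls to $Y_1$, where it stays.

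Let $G_j$ be the value of gain minus fees that we can guarantee in the base when it holds $j\ge1$ hits. (We know $j$ on reaching the base.) Unless $w=0$, we will arrange that
\begin{equation}\label{eq:need}
G_j\ge h+Y_2+\dots+Y_j-jF\qquad\text{for all }j\ge1 .
\end{equation}

\begin{lemma}\label{lem:upper}
If $w=0$ or \eqref{eq:need} holds, then the continuous profit is at least $\frac12\Gamma(u)$ plus the last term of Theorem~\ref{thm:scan}, where
\begin{align*}
\Gamma(u)&=\int\Bigl(\max\bigl(1,2(z-u)\bigr)-2\,\#\{r\ge1:r+u<z\}\Bigr)d\mu(z)+\Delta(u),\\
\Delta(u)&=w-F+\int_{Y_1}^h\frac{2u}{z(y)-1}\,dy .
\end{align*}
\end{lemma}

\begin{proof}
Let $\kappa(s)$ be the length of the part of $[F,s]$ on which $\eta_1=Y_1$, and define
\[
V_r(s)=\sum_{i\le r}\bigl(\eta_i(s)-s\bigr)-u\kappa(s).
\]
Clearly $V_0'\le0$. For $r\ge1$ we have $V_r'\le-z(\eta_r)$. Indeed, while $\eta_1>Y_1$ we have $z(\eta_1)>1+u$ and $V_r'=1-z(\eta_1)-r$, and afterwards $V_r'=-r-u$. Moreover, $V_r(s)-V_{r-1}(s)$ is the gain of a hit of rank $r$ at $s$. So if the base holds $j$ hits, gain minus fees in the upper part is at least $V_R(H)-V_j(F)$. In the base it is at least $V_j(F)$, by \eqref{eq:need} or because $j=0$. Adding the refund,
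\[
\Pi\ge\frac w2+\int_F^Hz(y)\,dy+V_R(H).
\]

Now $\kappa(H)=H-F-\int_{\eta_1(H)}^hdy/(z-1)$, and $\eta_1(H)-Y_1\ge u\int_{Y_1}^{\eta_1(H)}dy/(z-1)$. With $R'=\max(R,1)$, and using $\eta_1\le H$ when $R=0$, we get
\[
V_R(H)\ge\sum_{r\le R'}(Y_r-H)-u(H-F)+u\int_{Y_1}^h\frac{dy}{z-1}.
\]
We split the sum as
\[
\sum_{r\le R'}(Y_r-H)=-\sum_{r\ge1}(H-Y_r)^++\sum_{r>R'}(H-Y_r)^++\sum_{r\le R'}(Y_r-H)^+ .
\]
We have $Y_r<H-d$ if $r+u<z(H-d)$, and $Y_r\ge H+d$ if $r\ge\max(3,z(H+d))$. So the last two sums supply the last term of Theorem~\ref{thm:scan}. Everything else adds up to $\frac12\Gamma(u)$, because $(H-Y_r)^+=\mu\{z>r+u\}$ and $F=\mu\{2(z-u)\le1\}$.
\end{proof}

\subsection*{The base.}

For $t\ge1$, let $\theta(t)=\int_{z>t}d\mu/z$.

\begin{lemma}\label{lem:base}
For all $t\ge1$ and $\lambda\in\{1,j\}$, we have $G_j\ge j\,y(t)+\lambda t\bigl(\theta(t)-w\bigr)$.
\end{lemma}

\begin{proof}
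Let $\xi(0)=H$ and $\xi'=-z(\xi)$, until $\xi$ reaches $0$. Then $\xi(s)>y(t)$ exactly when $s<\theta(t)$. Use the exit height $\eta(s)=\max(\xi(s),y(t))$ at every positive rank, and let the lowest hit lie at $s_1$.

If $\theta(t)\le w$, the fees are at most $\eta(s_1)-y(t)+t(w-\theta(t))$, and the gain is at least $\eta(s_1)+(j-1)y(t)$. If $\theta(t)>w$, the fees are $\xi(s_1)-\xi(w)$, so gain minus fees is at least $j\xi(w)$; and $\xi(w)\ge y(t)+t(\theta(t)-w)$. In each case we obtain the stronger of the two claimed bounds.
\end{proof}

Let $\nu$ be the restriction of $\mu$ to $(1,2]$, and put
\[
\ell=y(1),\qquad g=\int\frac{d\nu}z,\qquad\chi(z)=\max\Bigl(1-\frac1z,\ \frac12-\frac1{4z}\Bigr).
\]
We choose the remaining parameters as follows.
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|c|c}
 & h & w\\ \hline
u\le\frac12 & \max(\ell+g,Y_1) & F-(h-\ell-g)\\
u>\frac12 & Y_1 & F-\int_{z\le1+u}\chi\,d\nu
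\end{array}
\]
If this makes $w\le0$, we take $w=0$ instead, which can only increase $\Delta(u)$.

\begin{lemma}\label{lem:feasible}
If $w>0$, then \eqref{eq:need} holds.
\end{lemma}

\begin{proof}
In both rows of the table, $w\le F$ and $h-F\le\ell+g-w$; for the second row, use $Y_1-\ell=\nu\{z\le1+u\}$ and $\chi\ge1-1/z$. We may average the bounds of Lemma~\ref{lem:base} over any choices of $t$ and $\lambda$. We take $\lambda=1$ unless stated otherwise, and use $\theta(1)\ge g$ and $\theta\ge0$. The choice $t=1$ settles $j=1$. Four cases remain.

\emph{Case $u\le\frac12$, $j\ge3$.} Average over $t=2+u,\dots,j+u$ and the choice $t=1$, $\lambda=j$. This gives
\[
G_j\ge(\ell+g-w)+Y_2+\dots+Y_j-(j-1)w\,\frac{j/2+1+u}j ,
\]
and the last fraction is at most $1$.

\emph{Case $u\le\frac12$, $j=2$.} Choose $t\in[1,2]$ at random with $\Pr(t\ge x)=x^{-2}$ for $1\le x\le2$, so that $\E t=\frac32$. A unit of $\nu$ at $z$ contributes $2z^{-2}+z^{-1}\int_1^z2x^{-2}dx=2/z$ to $\E[2y(t)+t\theta(t)]$. Hence $G_2\ge2\ell+2g-\frac32w$. Averaging this with the bound for $t=2+u$ gives $G_2\ge\ell+g+Y_2-2w$, which suffices.

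\emph{Case $u>\frac12$, $j\ge3$.} Average over $t=1+u,\dots,j+u$ to get $G_j\ge Y_1+\dots+Y_j-(\frac{j+1}2+u)w$, and note that $\frac{j+1}2+u\le j$.

\emph{Case $u>\frac12$, $j=2$.} Average over $t=1$ and $t=2+u$ to get $G_2\ge\ell+g/2+Y_2-2w$. This suffices because $2(F-w)\ge\int_{z\le1+u}(1-\frac1{2z})\,d\nu\ge Y_1-\ell-g/2$.
\end{proof}

\subsection*{Averaging over the shift.}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
For $u>\frac12$ we have $\Delta(u)\ge-\int_{z\le1+u}\chi\,d\nu$. For $u\le\frac12$, put $\varphi_u(z)=\min(1,2u/(z-1))$, which is nonincreasing and equals $1$ on $(1,1+u]$. Whichever of $\ell+g$ and $Y_1$ is larger,
\[
\Delta(u)\ge\int_\ell^{\ell+g}\varphi_u(z(y))\,dy-(Y_1-\ell)\ge\int\Bigl(\frac{\varphi_u(z)}z-\one[z\le1+u]\Bigr)d\nu .
\]
The second step holds because the density $1/z(y)\le1$ on $(\ell,y(2)]$ has total mass $g$, and pushing that mass to the left increases the integral of a nonincreasing function.

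Write $z=1+v$. We have the elementary integrals
\begin{gather*}
\int_0^1\max\bigl(1,2(z-u)\bigr)\,du=2z-1+\bigl((\tfrac12-v)^+\bigr)^2,\qquad
\int_0^1\#\{r\ge1:r+u<z\}\,du=v^+,\\
\int_0^{1/2}\varphi_u(z)\,du=\tfrac12-\tfrac v4\quad(0<v\le1).
\end{gather*}
The two expressions in $\chi$ cross at $v=\frac12$. Collecting terms gives $\int_0^1\Gamma(u)\,du\ge\int(1+\rho)\,d\mu$, where
\[
\rho=\begin{cases}
(z-\frac12)^2 & \text{if } v\le0,\\
(\frac12-v)^2+(v^2-\frac18)/z & \text{if } 0<v\le\frac12,\\
\bigl(\frac12-\frac v4-v(1-v)\bigr)/z & \text{if } \frac12<v\le1,\\
0 & \text{if } v>1.
\end{cases}
\]
Each line is nonnegative. In the second, if $v^2<\frac18$ then $\rho\ge(\frac12-v)^2+v^2-\frac18=2(v-\frac14)^2$. In the third, $\frac12-\frac v4\ge\frac14\ge v(1-v)$. Since $\mu$ has mass $H$, some $u$ has $\Gamma(u)\ge H$.

It remains to make the plan discrete. Separate the base from the upper part, and cut wherever $s$, $\eta_1(s)$, or $\xi(s)$ reaches a new multiple of $1/N$. This makes at most $4N$ slices. Round all entry and exit heights up, which changes no refund or fee. Given hits in the slices, compare with the continuous game in which they approach the bottoms of their slices. In the limit the refund and fees agree. Exit heights are nondecreasing in the rank, since $\eta_1\le y(2)\le Y_2$, so each hit exits at least as high in the discrete game. It enters at most $1/N$ higher. Lemmas~\ref{lem:upper} and~\ref{lem:feasible} now give the theorem.
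\end{proof}

\section{The sieve.}\label{sec:sieve}

We divide play into \emph{shifts}. Put
\[
U=n/\log n,\qquad K=\log n,\qquad m=U/K,\qquad Q=n^{9\eps}.
\]
A shift has $K+O(\log\log n)$ \emph{rounds}. A round has $m$ \emph{main guesses}, divided evenly into $Q$ \emph{epochs}. We also insert occasional \emph{side guesses}.

\subsection{Piles and packets.}\label{sec:piles}

A guess can contain only one cell in each position. We handle this constraint once and for all by sampling. A few positions will be \emph{retired} along the way; the others are \emph{active}.

A \emph{pile} is a set of cells together with a number, its \emph{width}, that bounds how many of these cells lie in any one active position. We can merge piles, adding their widths, or split a pile into parts of prescribed widths. A pile of width $W$ splits into $W$ layers.

During an epoch we may \emph{draw} a \emph{packet} of width $p$ from a pile. The packet is \emph{live} until we release it, at the latest when the epoch ends. The live packets always have total width at most $1$. If their total width before the draw is $p_0$, then each position that belongs to no live packet joins the new one independently with probability $p/(1-p_0)$. An active position that joins moves one of its cells from the pile to the packet, if it has one. Packets that are live at the same moment form a layer, so we can count any union of them, then or later.

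Consider a family of packets from one round, of total width $x$, such that no position can join more than $g$ of them in an epoch. When we \emph{certify} this family, we retire each position for which the number of packets joined differs from $x$ by more than the \emph{tolerance} $gQ^{2/3}$. If the family came from one pile, we may then lower that pile's width by $x-gQ^{2/3}$. If we deposit the family in a pile, we raise that pile's width by $x+gQ^{2/3}$. We certify only between rounds. A retired position abandons its cells in all piles and packets.

The \emph{transcript} is the list of all answers, together with the number of hits found in each slice of each bag. Whatever the random choices, our strategy will have the following property.
\begin{enumerate}
\item[$(*)$] The transcript has $O_\eps(n\log n)$ entries, and at most $n$ families are certified. The transcript alone determines the widths and lifetimes of all packets, and the families.
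\end{enumerate}

\begin{lemma}\label{lem:retire}
Given $(*)$, the random choices can be fixed so that, for every secret, at most $n^{1-\eps}$ positions retire.
\end{lemma}

\begin{proof}
Give each position an independent uniform random number for each draw. Fix a transcript, and hence a schedule of draws. Under this schedule, by induction, a position joins a packet of width $p$ with probability exactly $p$. Different positions and different epochs are independent. By Hoeffding's inequality, a position fails a given certification with probability at most $2\exp(-2Q^{1/3})$, and so fails some certification with probability at most $\exp(-n^{3\eps})$. The probability that some transcript has $n^{1-\eps}$ failing positions is at most
\[
\exp\bigl(O_\eps(n\log^2n)\bigr)\cdot2^n\cdot\exp(-n^{1+2\eps})<1 .\qedhere
\]
\end{proof}

\subsection{Weighing through noise.}

Write $\|\cdot\|$ for the mean absolute entry of a vector, and put $\beta=2+30\eps$. Given $J$, let $B=J^{1+\eps+3\delta}$, and let $\cX$ be the set of vectors in $\mathbb Z_{\ge0}^B$ with sum at most $J$ and entries at most $J^\delta$. For $J$ large in terms of $\eps$,
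\[
|\cX|\le\tbinom{B+J}J\le J^{(\eps+4\delta)J}.
\]

\begin{lemma}\label{lem:matrix}
For $J$ large in terms of $\eps$, there is a $\beta J\times B$ zero--one matrix $A$ with two properties.
\begin{enumerate}
\item[(a)] If $x\in\cX$ has sum $j$, then $\|Ax-\frac j2\one\|\le J^{1/2+\delta}$.
\item[(b)] For every real vector $y$ there is a set $T_y$ of at most $J/\eps$ coordinates such that every $x\in\cX$ with $\|Ax-y\|\le\zeta:=J^{(1-\eps)/2+2\delta}$ has fewer than $J^{1-\delta}$ nonzero entries outside $T_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A$ uniformly at random. Fix $x\in\cX$ and a vector of signs. Since $\sum x_i^2\le J^{1+\delta}$, Hoeffding's inequality shows that the signed sum of the entries of $Ax-\frac j2\one$ exceeds $\beta J\cdot J^{1/2+\delta}$ with probability at most $\exp(-2\beta J^{1+\delta})$. A union bound proves (a) with probability tending to $1$.

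Let $L=1/\eps$. If (b) fails, we can greedily find $x^0,\dots,x^L\in\cX$ such that each $x^l$ with $l\ge1$ satisfies $\|Ax^l-Ax^0\|\le2\zeta$ and has at least $J^{1-\delta}$ nonzero coordinates outside the earlier supports. Fix such a sequence, and expose the columns of $A$ one support at a time. There are $O(\zeta)^{\beta J}$ integer vectors of norm at most $2\zeta$. By Littlewood--Offord, applied in each row to the new columns, the condition on $x^l$ has conditional probability at most
\[
O\bigl(\zeta J^{-(1-\delta)/2}\bigr)^{\beta J}\le J^{-(\eps/2-3\delta)\beta J}.
\]
The union bound over sequences tends to $0$, because
\[
(L+1)(\eps+4\delta)-L\beta(\eps/2-3\delta)=-4\eps+94\eps^2<0 .\qedhere
\]
\end{proof}

\subsection{One shift.}

A \emph{load} is a collection of counted layers, none heavy, of total weight at most $U/(2+32\eps)$. Here a layer with $j$ hits has \emph{weight} $j+\eps Z$.

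An \emph{order} consists of a plan of total width at most $1-\eps$, a forecast $R_0$, and a pile for each height. It asks for $U$ bags. To form a \emph{bag}, we draw slice $p$ as a packet of width $w_p$ from the pile of height $\tau_p$, for every $p$. In addition, each retired position puts into the bag one color that it has never guessed, if any remains.

\begin{proposition}\label{prop:shift}
In one shift we can find all hits of a load, except perhaps those in retired positions, and also form the $U$ bags of an order and learn their counts $R$. Either task may be absent. The number of guesses is at most
\[
(1+O(\eps))U+\frac{\eps^3}{\sqrt Z}\sum_{\textup{bags}}|R-R_0| ,
\]
and is also $O_\eps(U\log\log n)$.
\end{proposition}

\begin{proof}
Let $J_1=Z^{1-\eps}$ and $J_{i+1}=J_i^{1+\eps}$, and let $I=O_\eps(\log\log n)$ be the last index with $J_I\le\Lambda$. Put $M=m/(2+31\eps)$ and $W_i=MJ_i^{-1-2\delta}$. Split the load greedily into $K$ \emph{batches} of weight at most $M$. Each is a pile with at most $M$ hits and width at most $M/(\eps Z)\le W_1$.

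Stage $i$ takes one round to reduce a batch from width $W_i$ to width $W_{i+1}$. The stages run simultaneously on successive batches, so all are finished after $K+I$ rounds. A batch leaving stage $I$ has at most $M/\Lambda$ layers. We count them and solve them directly, which costs $O(\eps M)$ by~\eqref{eq:direct}.

\emph{One stage.} Write $J=J_i$, and take $B$ and $A$ from Lemma~\ref{lem:matrix}. A \emph{window} is a sequence of $B$ packets, called \emph{bins}, each of width $J^{-1-\eps-4\delta}$. Its total width is $J^{-\delta}$. The stage draws $2MJ^{-1-\delta}$ windows from its batch, releasing each before drawing the next.

A side guess gives the number $j$ of hits in a window. If the window is heavy, we solve it directly and idle for $\beta J$ main guesses. Otherwise, number the hits in bin order, and use binary search to \emph{mark} the bins that hold hits whose numbers are multiples of $J^\delta$ or of $J$. The marks at multiples of $J$ divide the unmarked bins into $\lfloor j/J\rfloor+1$ \emph{chunks}, which we count. All this takes $O(1+jJ^{-\delta}\log J)$ side guesses. The bin counts of a chunk, padded with zeros, form a vector $x\in\cX$. Each chunk in turn takes part in $\beta J$ main guesses, contributing the bins selected by the successive rows of~$A$.

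A window lasts at most $2\beta\Lambda=o(m/Q)$ main guesses, and we open none that close to the end of an epoch. The stage therefore fits in $\beta M(1+2J^{-\delta})+o(m)\le m$ main guesses. Since $\sum_iJ_i^{-\delta}\le\eps$, there is room for a bag in each main guess of the first $K$ rounds. Its slices are released at once.

At the end of the round we determine every $x$, as explained below. We then deposit the nonempty bins of the unsolved windows in a new pile, and certify both this family and the family of all bins. A position joins at most $m/(QJ)$ bins per epoch, so the tolerance is $mn^{-3\eps}/J=o(W_{i+1})$. The bins have total width $2W_i$, so the old pile is empty. The nonempty ones have total width at most $MJ^{-1-\eps-4\delta}\le W_{i+1}/2$, so the new pile has width at most~$W_{i+1}$.

\emph{Decoding.} We treat the stages from last to first. Consider a chunk of stage $i$. From the answer to each of its main guesses, subtract the known contributions of later stages, half the count of the current chunk of each earlier stage, and $R_0$ if there was a bag. The result is a vector $y=Ax+e$. Call the chunk \emph{noisy} if $\|e\|>\zeta$.

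Let $\cF$ consist of the vectors in $\cX$ with fewer than $J^{1-\delta}$ nonzero entries outside $T_y$. Then $\log|\cF|=O(J/\eps)$, and $x\in\cF$ unless the chunk is noisy. Make the $O(J/(\eps\log J))$ side guesses of Lemma~\ref{lem:weigh} for $\cF$. If some $\hat x\in\cF$ fits them, count the bins of the chunk outside its support. If that count is zero, then $x\in\cF$, so $x=\hat x$. In every other case $x\notin\cF$ and the chunk is noisy. We then apply Lemma~\ref{lem:weigh} to $\cX$, at a cost of $O(\eps J)$. Thus we always learn $x$ exactly, and once all stages are decoded, subtraction gives the counts of the bags.

\emph{The cost.} Each stage has $O(U/J_i)$ chunks in the shift, which proves the second bound. Heavy windows cost $O(\eps U)$ in all. Apart from noisy chunks, the other side guesses number
\[
\sum_iO(U)\bigl(J_i^{-\delta}\log J_i+1/(\eps\log J_i)\bigr)=O(\eps U),
\]
as $Z$ is large. At most four stages have $J_i<Z^{1+2\eps}$, and they cost $O(\eps U)$ even if every chunk is noisy. In any other stage, $\zeta\ge\sqrt Z\,J_i^{2\delta}$ and $\zeta\ge J_{i-1}^{1/2+\delta}J_i^{\delta/2}$. By Lemma~\ref{lem:matrix}(a), the absolute entries of its vectors $e$ sum to at most $\sum|R-R_0|+O(UJ_{i-1}^{1/2+\delta})$. A noisy chunk accounts for more than $\beta J_i\zeta$ of this sum, so the noisy chunks of the stage cost
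\[
O\Bigl(UJ_i^{-\delta/2}+J_i^{-2\delta}Z^{-1/2}\sum|R-R_0|\Bigr).
\]
Summing over $i$ proves the first bound.
\end{proof}

\section{Proof of the upper bound.}\label{sec:upper}

All cells start in the \emph{fresh} pile, of width $k$. Once it is exhausted, we meet further requests for fresh cells with empty piles of the requested widths.

To \emph{export} a pile, we split it into layers and count them. We solve the heavy ones directly, pack the others greedily into loads, and submit these loads one at a time to the sieve.

\subsection*{The recursion.}

Put $V=\sqrt D$ and $m_e=S^{D-e}U$.

\begin{definition}[\resolve]
A call at depth $e$ receives one pile for each height $y$, of width $q_ym_e$. If $e=D$, it merges these piles and exports the result. Otherwise it takes three steps.
\begin{enumerate}
\item Raise each $q_y<V/2$ to $V/2$ with fresh cells. Lower each $q_y>ZV$ to $ZV$, and export the combined excess. Then sort the $q_y$ into increasing order: whenever $y<y'$ and $q_y>q_{y'}$, move the difference up to height $y'$.
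\item Apply Corollary~\ref{cor:scan} to the tariff $z(y)=q_y/V$. Form and count $m_e$ bags with the resulting plan, submitting $S^{D-e}$ orders one at a time.
\item For $p=1,\dots,S$ in turn, make a call at depth $e+1$. Give it a $1/S$ share of what was left in each pile after step~(2). Also give it slice $p$ of each bag that has such a slice and has $r_p>0$, deposited at height $\eta_p$. Here $r_p$ is the count of the bag minus the number of hits found in its earlier slices. Slices with $r_p=0$ are discarded.
\end{enumerate}
A \emph{job} is a call at depth $0$ with empty piles, together with its descendants.
\end{definition}

We certify each withdrawal and deposit of slices round by round, with $g=m/Q$. The tolerances change each $q_y$ by $o(1)$. Discarded slices contain no hits, so by induction a call finds all the hits it receives or takes from the fresh pile, except perhaps those in retired positions.

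Every job submits $P=DS^D$ orders and so forms $T=PU$ bags. For a given job, let $f$ be the fresh width it takes, $x$ the width it exports, and $a$ the number of hits it finds. Let $a'$ count the pairs consisting of one of its bags and a hit in that bag that the job never finds. Its \emph{credit} is $C=f+2a+2a'$.

\begin{lemma}\label{lem:job}
Every job satisfies
\[
T\le(1+O(\eps))C,\qquad x=O(C/Z),\qquad\sum_{\textup{bags}}|R-R_0|=O\bigl(C\sqrt Z/\eps^2\bigr),\qquad f\le T+x .
\]
It submits at most $(1+O(\eps))C/U$ loads.
\end{lemma}

\begin{proof}
Let $\psi(0)=0$ and $\psi'(q)=\min(Z,\max(\frac12,q/V))$. Give a call at depth $e$ the potential $m_e\sum_y\psi(q_y)$. In step~(1), fresh cells raise the potential by $\frac12$ per unit width, exports lower it by $Z$ per unit width, and sorting preserves it. After that step, $\psi'(q_y)=z(y)$.

The vector $q$ of each child differs from that of its parent by $O(S)$ in $\ell^1$ norm. The mean of these differences is the width deposited minus the width withdrawn, per bag, up to $o(1)$. Since $\psi''\le1/V$, Taylor's theorem bounds the total potential of the children by that of the parent plus
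\[
\sum_{\text{bags}}(\text{fees}-\text{refund})+O(S^2/V)\,m_e .
\]
We sum over the calls at depths less than $D$. The potential starts at zero and is never negative, and $S^2/V\le\eps$. So, with $x_1$ the width exported in step~(1),
\[
\sum_{\text{bags}}(\text{refund}-\text{fees})\le f/2-Zx_1+O(\eps)T .
\]

In each bag, regard the hits that are never found as lying in the last slice. The ranks used by \resolve{} are the true ranks of this placement, so Corollary~\ref{cor:scan} applies. These hits gain at most $a'$ in all. A hit that is found never loses height between bags, so its gains sum to at most $1$. Therefore
\[
\bigl(\tfrac12-O(\eps)\bigr)T+\frac{\eps^2}{\sqrt Z}\sum_{\text{bags}}|R-R_0|+Zx_1\le\frac f2+a+a'=\frac C2 .
\]
The calls at depth $D$ export total width $O(NZV)S^DU=O(NZ/\sqrt D)\,T\le T/Z$. This proves the first three bounds. The fourth holds because width leaves the job only through exports and discarded slices.

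Finally, a layer in a load has weight $o(U)$, and each of the at most $2S^D=2P/D$ calls exports once. So the number of loads is at most $(2+O(\eps))(a+\eps Zx)/U+2P/D$, which is at most $(1+O(\eps))C/U$.
\end{proof}

\subsection*{Running jobs together.}

A single job waits for either an order or a load, while a shift can serve one of each. We therefore interleave jobs. We release a new job every $(1+\eps)P$ \emph{regular} shifts, until the fresh pile is exhausted or $2(k+2n)/T$ jobs have been released. A regular shift serves the oldest job waiting for an order and the oldest job waiting for a load. Any loads of a job beyond its first $P$ are instead served immediately, in \emph{extra} shifts.

The next argument is the stability proof for the longest-in-system protocol, due to Andrews et al.~\cite{AAF}.

\begin{lemma}\label{lem:lis}
Every job finishes within $c=O_\eps(1)$ regular shifts of its release.
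\end{lemma}

\begin{proof}
Suppose all earlier jobs do, and consider a request made by the current job $s$ shifts before its deadline. The older unfinished jobs were released at most $s$ shifts before this one, so there are at most $s/((1+\eps)P)$ of them. Each makes at most $P$ regular requests of each kind. The request is thus served within $s/(1+\eps)+1$ shifts, leaving at least $\eps s/(1+\eps)-1$. If $c$ is large enough, this quantity stays positive through $2P$ requests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, we first check $(*)$. There are $O_\eps(n/U)$ jobs. Each handles total width $O_\eps(U)$, and each hit is exported at most once. Hence there are $O_\eps(n/U)$ shifts, $O_\eps(n\log\log n)$ guesses, and only polylogarithmically many families. All decisions about widths and packets depend only on the transcript. So we may fix the random choices as in Lemma~\ref{lem:retire}, and the strategy becomes deterministic.

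Only $O_\eps(1)$ jobs are running at any time, so $\sum f\le k+o(n)$. Also $\sum a\le n$. A hit that is counted but never found lies in a retired position and in at most $D$ bags, so $\sum a'=o(n)$. Thus
\[
\sum_{\text{jobs}}C\le k+2n+o(n).
\]
By Lemma~\ref{lem:job}, the limit on the number of jobs is never reached, and so the fresh pile is exhausted.

The number of shifts is at most $c+(1+\eps)\sum_{\text{jobs}}\max(P,\text{loads})$, which is at most $(1+O(\eps))(k+2n)/U$. By Proposition~\ref{prop:shift} and Lemma~\ref{lem:job}, they use $(1+O(\eps))(k+2n)$ guesses. Counting the exported layers and solving the heavy ones adds $\sum x+O(\eps n)=O(\eps(k+n))$.

It remains to deal with the retired positions. When a position retires, all of its cells taken by finished jobs have been guessed, either in a bag or in an exported layer. Its other cells number at most $o(n)$ plus the sum of $f$ over the jobs released later. Each of those jobs lets it try $T\ge f-x$ new colors. So at the end it has at most $\sum x+o(n)$ unguessed colors, and we try these in all retired positions at once with $O(\eps(k+n))$ guesses.

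Now every hit has appeared in some guess. As long as a hit is unknown, some past answer exceeds the number of known hits in that guess, and binary search within the guess finds a new one. This takes $O(n^{1-\eps}\log n)$ guesses in all, after which we submit $\sigma$. The total is $(1+O(\eps))(k+2n)$, and $\eps$ was arbitrary.
\end{proof}

\section{Connections with earlier work.}\label{sec:earlier}

With two colors, Mastermind is essentially the problem of finding counterfeit coins with a spring scale. If all weighings are fixed in advance, the answer is $(2+o(1))n/\log_2n$, by work of Erd\H os and R\'enyi~\cite{ER}, Lindstr\"om~\cite{Lin}, and Cantor and Mills~\cite{CM}. Their factor $2$ has the same source as ours: a sum of $n$ bits fluctuates by only about $\sqrt n$. Proposition~\ref{prop:lower} shows that adaptivity cannot enlarge these fluctuations much. It is similar in spirit to dependence balance bounds for channels with feedback~\cite{HW}.

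For $k=n$, Doerr, Doerr, Sp\"ohel, and Thomas~\cite{DDST} improved Chv\'atal's bound to $O(n\log\log n)$. Martinsson and Su~\cite{MS} gave a randomized strategy with $O(n)$ guesses, and Martinsson~\cite{Mar} proved that $b(n,k)=\Theta(k+n\log k/\log n)$. These are the closest results to ours. The setter who answers zero is the standard reason for the term~$k$. We owe to~\cite{MS} the use of blanks, and the idea of letting searches at all scales share each guess. Our sieve carries out that idea with random matrices, and the greedy argument in Lemma~\ref{lem:matrix} is familiar from list decoding~\cite{ZP}. Pricing by queue length goes back to Tassiulas and Ephremides~\cite{TE}. The new ingredients are Theorem~\ref{thm:scan} and the recursion that exploits it, which make the coefficient of $k$ exactly~$1$.

Theorem~\ref{thm:main} also measures the value of Wordle's feedback. A guesser who is told which positions are correct needs exactly $k$ guesses in the worst case for a secret in $[k]^n$. When $k=n$, being told only how many are correct makes the game three times as long. For permutation secrets with Wordle's feedback, Li and Zhu~\cite{LZ} showed that the worst case is $n$, and Kutin, Smithline, and Vatter~\cite{KSV} showed that the optimal mean is $(n+1)/2$. Smithline~\cite{Smi} has since settled the multicolor version of that game.

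\section{Further work.}\label{sec:open}

First, suppose that the secret is known to be a permutation, as in~\cite{KSV}, while guesses are arbitrary words. Our strategy still takes at most $(3+o(1))n$ guesses, and the entropy argument of Section~\ref{sec:lower}, applied to a random permutation, shows that $(2-o(1))n$ are needed. The setter can no longer simply answer zero, and we do not determine the constant.

Second, one can ask for the expected number of guesses against a random secret, or restore the white pegs of the board game. Each change deprives the setter of the delay that we used.

Finally, our strategy is not explicit, and its error term decays very slowly. Is there an efficient strategy with $(3+o(1))n$ guesses? Is $b(n,k)=k+(2+o(1))n$ uniformly for all $k\ge n$?

\end{document}
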